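\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\single}[2]{L^{#1}_\nu(\ell^{#2}_\omega)}
\newcommand{\double}[3]{L^{#1}_\mu(\ell^{#2}_\nu(\ell^{#3}_\omega))}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\pair{\langle}{\rangle}

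\title[A short proof of duality for iterated outer $L^p$ spaces]
{A short proof of duality for double iterated outer $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Fraccaroli's duality theorem for the outer $L^p$ spaces built from a measure and two outer measures. We show that duality survives one step of the outer $L^p$ construction, and we use this twice, starting from the Lebesgue spaces. At each level of size, the dualizing function comes from an arbitrary norming function by deleting one exceptional set. We recover the duality on finite sets under the canopy and the crop conditions, the collapsing theorem, and their counterparts on the dyadic upper half $3$-space. The proof also shows that the canopy condition alone is sufficient for all exponents in $(1,\infty)$.
\end{abstract}

\maketitle

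\section{Introduction}

Do and Thiele \cite{DT} developed outer $L^p$ spaces as a common language for Carleson measures and time-frequency analysis. In that language, a multilinear form is estimated by an outer H\"older inequality followed by embedding theorems. Uraltsev \cite{U} iterated the construction, and the resulting spaces appear for instance in \cite{AU,UW}. The sharpness of the outer H\"older inequality was established by Fraccaroli, for one outer measure in \cite{F1} and for two in \cite{F2}. Our purpose is to give a simpler proof of the main results of \cite{F2}.

We begin with the definitions, arranged as one step that can be repeated. Let $X$ be a finite set and $\omega$ the measure given by a positive weight on $X$. An outer measure on $X$ is a monotone subadditive set function that vanishes on $\varnothing$. As in \cite{F2}, it is assumed finite and positive on nonempty sets. By a \emph{gauge} $Y$ we mean a functional $f\mapsto\norm{f}_Y\in[0,\infty)$ that is monotone in $\abs{f}$, positively homogeneous, and zero only at $f=0$. Each gauge comes with an \emph{exponent} $q\in(0,\infty]$. Given an outer measure $\mu$ and $p\in(0,\infty)$, set
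\begin{align}
\label{eq:size}
\norm{f}_{L^\infty_\mu(Y)}&=\sup_{\varnothing\neq A\subseteq X}\mu(A)^{-1/q}\norm{f1_A}_Y,\\
\label{eq:level}
d_f(\lambda)&=\inf\big\{\mu(B)\colon \norm{f1_{B^c}}_{L^\infty_\mu(Y)}\le\lambda\big\},\\
\label{eq:norm}
\norm{f}_{L^p_\mu(Y)}^p&=\int_0^\infty p\lambda^{p-1}d_f(\lambda)\,d\lambda .
\end{align}
The function $d_f$ is the \emph{super level measure} of $f$. For every $p\in(0,\infty]$ we obtain a new gauge $L^p_\mu(Y)$, to which we assign the exponent $p$. Starting from $L^r(X,\omega)$, with exponent $r$, and two outer measures $\nu,\mu$, we get the single and the double iterated spaces
\[
\single{q}{r}=L^q_\nu\big(L^r(X,\omega)\big),\qquad
\double{p}{q}{r}=L^p_\mu\big(\single{q}{r}\big).
\]
We write $\pair{f,g}=\norm{fg}_{L^1(X,\omega)}$, and $p'$ for the conjugate exponent of $p$.

Next we recall the hypotheses of \cite{F2}, which involve parameters $\Phi,K\ge1$. A \emph{$\mu$-parent function} is a monotone map $\B$ on the subsets of $X$ with
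\[
A\subseteq\B(A),\qquad \mu(\B(A))\le\Phi\mu(A).
\]
Given a collection $\cE$ of subsets of $X$, a \emph{$\mu$-covering function} $\cC$ assigns to each $A\subseteq X$ a family $\cC(A)\subseteq\cE$ of pairwise disjoint sets, in such a way that $\B_{\cC}(A)=\bigcup\cC(A)$ is a $\mu$-parent function. A family $\cA$ of pairwise disjoint sets is \emph{$\nu$-Carath\'eodory} if
\[
\sum_{A\in\cA}\nu(U\cap A)\le K\nu\Big(U\cap\bigcup\cA\Big)\qquad\text{for all }U\subseteq X.
\]
Both of the following conditions concern a $\mu$-covering function $\cC$.

\begin{condition}[Canopy]
If $\cA$ is $\nu$-Carath\'eodory and $D$ does not meet $\B_{\cC}(\bigcup\cA)$, then $\cA\cup\{D\}$ is $\nu$-Carath\'eodory, with the same $K$.
\end{condition}

\begin{condition}[Crop]
Every $\cA\subseteq\cE$ contains a $\nu$-Carath\'eodory family $\cD$ such that $\B_{\cC}(F)=\bigcup(\cC(F)\setminus\cA)$ whenever $F$ does not meet $\bigcup\cD$.
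\end{condition}

We can now state the results on finite sets. The point of both is that the constants do not depend on $X,\mu,\nu,\omega$.

\begin{theorem}\label{thm:collapse}
For $q,r\in(0,\infty]$ and $\Phi,K\ge1$ there are constants $C_1,C_2$, depending only on these parameters, such that in every finite setting with the canopy condition and for every $f$,
\begin{equation}\label{eq:collapse}
C_1^{-1}\norm{f}_{\single{q}{r}}\le\norm{f}_{\double{q}{q}{r}}\le C_2\norm{f}_{\single{q}{r}}.
\end{equation}
One can take $C_1$ independent of $\Phi,K$ when $q\le r$ or $q=\infty$, and $C_2$ independent of $\Phi,K$ when $q\ge r$.
\end{theorem}

\begin{theorem}\label{thm:duality}
For $p,q,r\in(1,\infty)$ and $\Phi,K\ge1$ there is a constant $C$, depending only on these parameters, with the following property. Consider a finite setting in which
\begin{enumerate}[(a)]
\item the canopy condition holds, or
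\item the crop condition holds and $q\ge r$, or
\item $q=r$.
\end{enumerate}
Then, for every function $f$ and every sequence of functions $f_n$,
\begin{gather}
\label{eq:duality}
C^{-1}\norm{f}_{\double{p}{q}{r}}\le\sup_{\norm{g}_{\double{p'}{q'}{r'}}=1}\pair{f,g}\le C\norm{f}_{\double{p}{q}{r}},\\
\label{eq:triangle}
\norm[\Big]{\sum_n f_n}_{\double{p}{q}{r}}\le C\sum_n\norm{f_n}_{\double{p}{q}{r}}.
\end{gather}
In case (c), the constant is independent of $\Phi,K$.
\end{theorem}

These are Theorems 1.3 and 1.4 of \cite{F2}, except that case (a) is stated there only for $q\le r$. (Our numbering and comparisons refer to the first arXiv version of \cite{F2}.) Fraccaroli asks whether the distinction between $q<r$ and $q>r$ belongs to the problem or to the proof. Case (a) shows that under the canopy condition no distinction is needed. We do not decide whether the crop condition suffices for $q<r$. Some hypothesis is necessary in general, by the examples in \cite[Subsection 3.4]{F2}.

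The third result concerns the upper half $3$-space $X=\R\times(0,\infty)\times\R$, with Lebesgue measure $\omega$. Dyadic intervals are taken open on the left and closed on the right. The space is partitioned into the \emph{tiles}
\[
H=I_H\times(\abs{I_H}/2,\abs{I_H}]\times\widetilde I_H,
\qquad I_H,\widetilde I_H\text{ dyadic},\quad\abs{I_H}\abs{\widetilde I_H}=1 .
\]
For dyadic $I,\widetilde I$ with $\abs{I}\abs{\widetilde I}=1$, the \emph{strip} $D(I)$ is the union of the tiles with $I_H\subseteq I$, and the \emph{tree} $T(I,\widetilde I)$ is the union of the tiles with $I_H\subseteq I$ and $\widetilde I_H\supseteq\widetilde I$. We call $I$ the \emph{base} of either set. Let $\mu(A)$ be the infimum of the total length of the bases over all coverings of $A$ by strips, and define $\nu(A)$ in the same way with trees. The iterated spaces are given by \eqref{eq:size}--\eqref{eq:norm} for measurable functions and sets, with the supremum in \eqref{eq:size} restricted to trees for $\nu$ and to strips for $\mu$.

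\begin{theorem}[{\cite[Theorem 1.5]{F2}}]\label{thm:space}
On the dyadic upper half $3$-space, \eqref{eq:collapse} holds for $q,r\in(0,\infty)$, and \eqref{eq:duality} and \eqref{eq:triangle} hold for $p,q,r\in(1,\infty)$. The constants depend only on the exponents.
\end{theorem}

We do not treat the non-dyadic variant of this theorem outlined in \cite[Subsection 5.3]{F2}.

Let us compare the arguments. The only earlier proof we know of is that of \cite{F2}, which takes the theory of \cite{F1} as input. It develops three decompositions at the exterior level, each with two-sided control of the super level measure, and decomposes every piece again at the interior level. This gives an explicit dualizing function, whose quasi-norm is estimated separately for $q<r$ and $q>r$.

Here we never look inside the interior dualizing function. Lemma \ref{lem:truncation} takes \emph{any} function that norms $f$ in the interior gauge and makes its size bounded by deleting a set that carries little of the pairing. Consequently a single proposition proves first the single iterated duality and then the double iterated one. It needs one greedy selection, and only an upper bound for the super level measure. The collapsing theorem follows from the same selection and duality. On the upper half $3$-space, a Fatou property replaces the approximation lemmas of \cite{F2}. No result of \cite{DT,F1,F2} is assumed.

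Several ingredients are inherited. Lemma \ref{lem:holder} is a form of the outer H\"older inequality of \cite{DT}. Greedy selection by size, and the superposition of dualizing functions over dyadic levels, come from \cite{F1,F2}. Lemma \ref{lem:orth} is one half of \cite[Lemmas 3.1 and 3.2]{F2}. The use of the crop condition to discard sets, the passage to finitely many tiles, and the enlargement by half-covered intervals are also from \cite{F2}. The duality between lower and upper estimates used in \eqref{eq:upper} is classical, see \cite[Section 1.f]{LT}. Discarding a set by Chebyshev's inequality is familiar from the dual description of weak $L^p$, see \cite{F3} for outer spaces. A diagonal argument similar to ours gives the Fatou property of block spaces in \cite{ST}.

\subsection*{Guide to the paper}
Section \ref{sec:prelim} contains H\"older's inequality and the greedy selection. Theorems \ref{thm:collapse} and \ref{thm:duality} are proved in Section \ref{sec:norms}. Section \ref{sec:space} deduces Theorem \ref{thm:space} from them by means of three lemmas, whose proofs are in Appendices \ref{app:geometry} and \ref{app:fatou}.

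\section{Preliminaries}\label{sec:prelim}

In this section and the next, $X$ is finite. Since only absolute values matter, all functions are nonnegative. The constants in $\lesssim$ and $\sim$ depend only on the exponents and on the numerical parameters of the hypotheses in use.

Let $Y$ be a gauge with exponent $q$. We call $B$ \emph{$\lambda$-admissible} for $f$ if it competes in \eqref{eq:level}. By the monotonicity of $\mu$, this means that
\[
\norm{f1_A}_Y\le\lambda\mu(A)^{1/q}\qquad\text{for all nonempty }A\subseteq B^c.
\]
If moreover $\mu(B)=d_f(\lambda)$, we call $B$ \emph{$\lambda$-optimal}. Since $d_f$ is nonincreasing, for $b>1$ and $c,\lambda>0$ we have
\begin{equation}\label{eq:discrete}
\norm{f}_{L^p_\mu(Y)}^p\sim_{b,p}\sum_{k\in\Z}(cb^k)^p\,d_f(cb^k),
\qquad
\lambda^pd_f(\lambda)\le\norm{f}_{L^p_\mu(Y)}^p .
\end{equation}
Optimal sets are empty for large $\lambda$ and contain $\supp f$ for small $\lambda$. So if $B_k$ is $b^k$-optimal, each point of $\supp f$ lies in $B_k$ for a largest $k$. In particular, the sets $B_k\setminus B_{k+1}$ cover $\supp f$.

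\begin{lemma}\label{lem:holder}
Let $p,q\in(1,\infty)$, and let $Y,Z$ be gauges with exponents $q,q'$ such that $\pair{f,g}\lesssim\norm{f}_Y\norm{g}_Z$ for all $f,g$. Then
\[
\pair{f,g}\lesssim\norm{f}_{L^p_\mu(Y)}\norm{g}_{L^{p'}_\mu(Z)}.
\]
\end{lemma}

\begin{proof}
Normalize both factors on the right to be $1$. Let $B_k$ be the union of a $2^{k/p}$-optimal set for $f$ and a $2^{k/p'}$-optimal set for $g$. The sets $G_k=B_k\setminus B_{k+1}$ cover $\supp f$, so
\[
\pair{f,g}\lesssim\sum_k\norm{f1_{G_k}}_Y\norm{g1_{G_k}}_Z\le\sum_k2^{k+1}\mu(B_k)\lesssim1
\]
by the admissibility of $B_{k+1}$ and \eqref{eq:discrete}.
\end{proof}

Given a $\mu$-parent function $\B$, we call a sequence of sets $A_1,\dots,A_N$ \emph{separated} if each $A_n$ is disjoint from $\B(A_1\cup\dots\cup A_{n-1})$. Such sets are pairwise disjoint, and for the identity parent function nothing more is required.

\begin{lemma}\label{lem:greedy}
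Let $Y$ be a gauge with exponent $q<\infty$, and $\B$ a $\mu$-parent function. For every $f\neq0$ there are a separated sequence $A_1,\dots,A_N$ of nonempty subsets of $\supp f$ and numbers $\lambda_1\ge\dots\ge\lambda_N>0$ such that
\begin{gather}
\label{eq:greedy-size}
\norm{f1_{A_n}}_Y^q=\lambda_n^q\mu(A_n),\qquad
\norm{f1_{A_n\cup\dots\cup A_N}}_{L^\infty_\mu(Y)}\le\lambda_n,\\
\label{eq:greedy-norm}
\norm{f}_{L^p_\mu(Y)}^p\le\Phi\sum_n\lambda_n^p\mu(A_n)\qquad\text{for all }p\in(0,\infty).
\end{gather}
\end{lemma}

\begin{proof}
Put $P_0=\varnothing$. Given $P_{n-1}$, let $\lambda_n=\norm{f1_{P_{n-1}^c}}_{L^\infty_\mu(Y)}$. If $\lambda_n=0$, stop with $N=n-1$. Otherwise, by the monotonicity of $\mu$, the supremum defining $\lambda_n$ is attained at some $A_n\subseteq\supp f\setminus P_{n-1}$, and we put $P_n=\B(A_1\cup\dots\cup A_n)$. The sets $P_n$ increase strictly. Hence the process ends, the $\lambda_n$ are nonincreasing, and \eqref{eq:greedy-size} holds.

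If $\lambda>0$ and exactly $n$ of the numbers $\lambda_m$ exceed $\lambda$, then $P_n$ is $\lambda$-admissible. Thus $d_f(\lambda)\le\Phi\sum_{\lambda_m>\lambda}\mu(A_m)$, and integration gives \eqref{eq:greedy-norm}.
\end{proof}

We say that a gauge $Y$ with exponent $q<\infty$ \emph{packs} for $\mu$, with parameters $\Phi,\kappa$, if there is a $\mu$-parent function with parameter $\Phi$ such that
\begin{equation}\label{eq:pack}
\sum_n\norm{\varphi1_{A_n}}_Y^q\le\kappa\norm{\varphi}_Y^q
\end{equation}
for all separated sequences and all functions $\varphi$. For example, $L^r(X,\omega)$ with $r<\infty$ packs for every outer measure, with $\Phi=\kappa=1$. If $Y$ packs, then Lemma \ref{lem:greedy} with $p=q$ gives
\begin{equation}\label{eq:embedding}
\norm{f}_{L^q_\mu(Y)}^q\le\Phi\sum_n\norm{f1_{A_n}}_Y^q\le\Phi\kappa\norm{f}_Y^q .
\end{equation}

\section{Equivalence with norms}\label{sec:norms}

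We first determine when $\single{q}{r}$ packs. We then show that duality passes from a pair of gauges to the outer spaces over them, and deduce the two theorems on finite sets.

\subsection{Orthogonality in $\single{q}{r}$}

\begin{lemma}\label{lem:orth}
Let $q\in(0,\infty)$, $r\in(0,\infty]$ and $Y=\single{q}{r}$. For a family $\cA$ of pairwise disjoint sets, the inequality
\[
\sum_{A\in\cA}\norm{f1_A}_Y^q\le\kappa\norm{f}_Y^q
\]
holds with $\kappa=K$ if $\cA$ is $\nu$-Carath\'eodory, and with $\kappa=\kappa(q,r)$ if $q\ge r$. Consequently $Y$ packs for $\mu$ with parameters $\Phi,K$ under the canopy condition, and with parameters $1,\kappa(q,r)$ if $q\ge r$.
\end{lemma}

\begin{proof}
In this proof, super level measures refer to $\nu$ and $L^r(X,\omega)$.

\textbf{Case I: $\cA$ is $\nu$-Carath\'eodory.} If $B$ is $\lambda$-optimal for $f$, then $B\cap A$ is $\lambda$-admissible for $f1_A$. Hence
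\[
\sum_{A\in\cA}d_{f1_A}(\lambda)\le\sum_{A\in\cA}\nu(B\cap A)\le Kd_f(\lambda),
\]
and we integrate in $\lambda$.

\textbf{Case II: $q\ge r$.} Apply Lemma \ref{lem:greedy}, with the identity as $\nu$-parent function, to each nonzero $f1_A$. Altogether we obtain pairwise disjoint sets $U_i\subseteq\supp f$ and numbers $t_i>0$ with
\[
t_i^r\nu(U_i)=\int_{U_i}f^r\,d\omega,\qquad\sum_{A\in\cA}\norm{f1_A}_Y^q\le\sum_it_i^q\nu(U_i).
\]
Let $B_k$ be $2^k$-optimal for $f$, and let $h(x)=\max\{2^k\colon x\in B_k\}$ on $\supp f$. If $2^{k+1}\le t_i<2^{k+2}$, then
\[
\int_{U_i\setminus B_k}f^r\,d\omega\le2^{kr}\nu(U_i)\le2^{-r}\int_{U_i}f^r\,d\omega .
\]
So a fixed proportion of the integral over $U_i$ comes from $B_k$, where $h\ge2^k$. Therefore $t_i^q\nu(U_i)=t_i^{q-r}\int_{U_i}f^r\,d\omega\lesssim\int_{U_i}h^{q-r}f^r\,d\omega$. Summing in $i$,
\[
\sum_it_i^q\nu(U_i)\lesssim\sum_k2^{k(q-r)}\int_{B_k\setminus B_{k+1}}f^r\,d\omega
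\le2^r\sum_k2^{kq}\nu(B_k)\lesssim\norm{f}_Y^q .
\]

For the last assertion, use the identity parent function if $q\ge r$. Under the canopy condition use $\B_{\cC}$: by induction on its length, every separated sequence is $\nu$-Carath\'eodory.
\end{proof}

\subsection{Dualizing functions}

Let $Y,Z$ be gauges with exponents $q,q'\in(1,\infty)$. We call $(Y,Z)$ a \emph{dual pair} if
\[
\norm{f}_Y\sim\sup_{\norm{g}_Z=1}\pair{f,g},\qquad
\norm{g}_Z\sim\sup_{\norm{f}_Y=1}\pair{f,g}.
\]
The constants here count among the parameters of the statements below. For a dual pair, $\norm{\sum_ng_n}_Z\lesssim\sum_n\norm{g_n}_Z$ uniformly in the number of terms, and by \eqref{eq:size} the same is true in $L^\infty_\mu(Z)$.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:truncation}
Let $(Y,Z)$ be a dual pair with exponents $q,q'$. Assume that either
\begin{enumerate}[(I)]
\item $Z$ packs for $\mu$, or
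\item $Y=\single{q}{r}$ and $Z=\single{q'}{r'}$ with $1<r\le q$, and the crop condition holds.
\end{enumerate}
Then for every $f$ with $\norm{f}_{L^\infty_\mu(Y)}\le1$ there is $g$, supported in $\supp f$, with
\[
\norm{g}_{L^\infty_\mu(Z)}\lesssim1,\qquad\pair{f,g}\gtrsim\norm{f}_Y^q .
\]
\end{lemma}

\begin{proof}
Put $a=\norm{f}_Y^q$, which we may assume positive. By duality there is $u$, supported in $\supp f$, with $\norm{u}_Z^{q'}\le a$ and $\pair{f,u}\gtrsim a$. Consider the measure $\rho(A)=\pair{f1_A,u}$. The hypothesis on $f$ gives
\begin{equation}\label{eq:rho}
\rho(A)\lesssim\norm{f1_A}_Y\norm{u1_A}_Z\le\mu(A)^{1/q}\norm{u1_A}_Z .
\end{equation}
For every $L\ge1$ we shall find a set $B$ with
\begin{equation}\label{eq:exceptional}
\rho(B)\lesssim a/L,\qquad\norm{u1_{B^c}}_{L^\infty_\mu(Z)}\lesssim L^{q-1},
\end{equation}
where the constants do not depend on $L$. Since $\rho(X)\gtrsim a$, the function $g=u1_{B^c}$ is then as required once $L$ is a large enough constant.

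\textbf{Case I.} Let $B$ be $L^{q-1}$-optimal for $u$, with respect to $\mu$ and $Z$. Since $(q-1)q'=q$, Chebyshev's inequality in \eqref{eq:discrete} and \eqref{eq:embedding} give $L^q\mu(B)\lesssim a$. By \eqref{eq:rho}, $\rho(B)\lesssim(a/L^q)^{1/q}a^{1/q'}=a/L$.

\textbf{Case II.} Apply the crop condition to
\[
\cA=\big\{E\in\cE\colon\norm{u1_E}_Z^{q'}>L\rho(E)\big\},
\]
and let $B$ be the union of the resulting $\nu$-Carath\'eodory family $\cD\subseteq\cA$. By Lemma \ref{lem:orth},
\[
L\rho(B)\le\sum_{D\in\cD}\norm{u1_D}_Z^{q'}\le Ka .
\]
Now let $F\subseteq B^c$. The set $P=\B_{\cC}(F)$ is a disjoint union of sets $E_i\in\cE\setminus\cA$. Since $q\ge r$, duality, H\"older's inequality for sums and Lemma \ref{lem:orth} yield
\begin{equation}\label{eq:upper}
\norm{u1_P}_Z\lesssim\sup_{\norm{\varphi}_Y=1}\sum_i\norm{\varphi1_{E_i}}_Y\norm{u1_{E_i}}_Z
\lesssim\Big(\sum_i\norm{u1_{E_i}}_Z^{q'}\Big)^{1/q'}.
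\end{equation}
As no $E_i$ belongs to $\cA$, this and \eqref{eq:rho} give
\[
\norm{u1_P}_Z^{q'}\lesssim L\rho(P)\lesssim L\mu(P)^{1/q}\norm{u1_P}_Z .
\]
Cancel one factor $\norm{u1_P}_Z$, if it is nonzero, and raise to the power $q-1=1/(q'-1)$. We obtain
\[
\norm{u1_F}_Z\le\norm{u1_P}_Z\lesssim L^{q-1}\mu(P)^{1/q'}\lesssim L^{q-1}\mu(F)^{1/q'},
\]
which completes the proof of \eqref{eq:exceptional}.
\end{proof}

\begin{proposition}\label{prop:step}
Let $(Y,Z)$ be as in Lemma \ref{lem:truncation}, and assume that $Y$ packs for $\mu$. Then, for every $p\in(1,\infty)$,
\[
\norm{f}_{L^p_\mu(Y)}\sim\sup_{\norm{g}_{L^{p'}_\mu(Z)}=1}\pair{f,g}.
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:holder} bounds the supremum from above. For the lower bound, let $f\ne0$ and take $A_n,\lambda_n$ from Lemma \ref{lem:greedy}, using the parent function for which $Y$ packs. With $N_k=\{n\colon2^{k-1}<\lambda_n\le2^k\}$, put
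\[
E_k=\bigcup_{n\in N_k}A_n,\qquad m_k=\sum_{n\in N_k}\mu(A_n),\qquad S=\sum_k2^{kp}m_k .
\]
Then $\norm{f}_{L^p_\mu(Y)}^p\le\Phi S$ by \eqref{eq:greedy-norm}. By \eqref{eq:greedy-size} and \eqref{eq:pack}, the functions $f_k=2^{-k}f1_{E_k}$ satisfy
\[
\norm{f_k}_{L^\infty_\mu(Y)}\le1,\qquad
\kappa\norm{f_k}_Y^q\ge\sum_{n\in N_k}\norm{f_k1_{A_n}}_Y^q\ge2^{-q}m_k .
\]
Let $g_k$ be the function that Lemma \ref{lem:truncation} associates with $f_k$, and set $g=\sum_k2^{k(p-1)}g_k$. Since $g_k$ is supported in $E_k$,
\[
\pair{f,g}=\sum_k2^{kp}\pair{f_k,g_k}\gtrsim S .
\]
Outside $\bigcup_{l>k}E_l$, the function $g$ equals $\sum_{l\le k}2^{l(p-1)}g_l$, whose quasi-norm in $L^\infty_\mu(Z)$ is at most $C2^{k(p-1)}$ by the triangle inequality noted above. Hence $d_g(C2^{k(p-1)})\le\sum_{l>k}m_l$, and \eqref{eq:discrete} gives
\[
\norm{g}_{L^{p'}_\mu(Z)}^{p'}\lesssim\sum_k2^{kp}\sum_{l>k}m_l\lesssim S .
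\]
Therefore $\pair{f,g}/\norm{g}_{L^{p'}_\mu(Z)}\gtrsim S^{1/p}\gtrsim\norm{f}_{L^p_\mu(Y)}$.
\end{proof}

A first application gives the single iterated duality of \cite{F1} for exponents in $(1,\infty)$.

\begin{corollary}\label{cor:single}
For $q,r\in(1,\infty)$, the gauges $\single{q}{r}$ and $\single{q'}{r'}$ form a dual pair, with constants depending only on $q,r$.
\end{corollary}

\begin{proof}
The spaces $L^r(X,\omega)$ and $L^{r'}(X,\omega)$ form a dual pair, and both pack for $\nu$. Apply Proposition \ref{prop:step}, under hypothesis (I) and with $\nu$ in place of $\mu$, to this pair in both orders.
\end{proof}

\subsection{Duality and collapsing}

From now on $Y=\single{q}{r}$ and, when $q,r\in(1,\infty)$, $Z=\single{q'}{r'}$.

\begin{proof}[Proof of Theorem \ref{thm:duality}]
By Corollary \ref{cor:single}, $(Y,Z)$ is a dual pair. We check the other hypotheses of Proposition \ref{prop:step} with Lemma \ref{lem:orth}. In case (a), both $Y$ and $Z$ pack for $\mu$. In case (b), $Y$ packs and (II) holds. In case (c), both pack with parameters depending only on $q$. This proves \eqref{eq:duality}. The supremum in \eqref{eq:duality} is countably subadditive in $f$, and \eqref{eq:triangle} follows.
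\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
If $q=\infty$, the two quasi-norms coincide by \eqref{eq:size}. Let $q<\infty$. The second inequality in \eqref{eq:collapse} is \eqref{eq:embedding}. By Lemma \ref{lem:orth}, it holds with $C_2=(\Phi K)^{1/q}$, and with $C_2=C_2(q,r)$ if $q\ge r$. We turn to the first inequality.

\textbf{Case I: $r<\infty$.} Replacing $f$ by $f^t$ and dividing all exponents by $t$ raises both quasi-norms to the power $t$. So we may assume $q,r>1$. By Lemma \ref{lem:orth}, $Z$ packs for $\mu$, with parameters independent of $\Phi,K$ if $q'\ge r'$, that is, if $q\le r$. Lemma \ref{lem:holder} and \eqref{eq:embedding} give
\[
\pair{f,g}\lesssim\norm{f}_{L^q_\mu(Y)}\norm{g}_{L^{q'}_\mu(Z)}\lesssim\norm{f}_{L^q_\mu(Y)}\norm{g}_Z .
\]
Now take the supremum over $\norm{g}_Z=1$ and use Corollary \ref{cor:single}.

\textbf{Case II: $r=\infty$.} Here $\norm{f}_Y^q=\int_0^\infty q\lambda^{q-1}\nu(\{f>\lambda\})\,d\lambda$. Let $B_k$ be $2^k$-optimal for $f$ with respect to $\mu$ and $Y$. By the subadditivity of $\nu$ and \eqref{eq:discrete},
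\[
\norm{f}_Y^q\le\sum_k\norm{f1_{B_k\setminus B_{k+1}}}_Y^q\le\sum_k2^{(k+1)q}\mu(B_k)\lesssim_q\norm{f}_{L^q_\mu(Y)}^q .\qedhere
\]
\end{proof}

\section{The upper half $3$-space}\label{sec:space}

In this section and in the appendices, $X$ is the upper half $3$-space and $p,q,r\in(0,\infty)$. We reduce Theorem \ref{thm:space} to finite sets of tiles.

\subsection{Approximation}

\begin{lemma}[Fatou property]\label{lem:fatou}
Let $\norm{\cdot}$ be the quasi-norm of $\single{q}{r}$ or of $\double{p}{q}{r}$. If $f,f_n$ are nonnegative and measurable and $f\le\liminf_nf_n$, then $\norm{f}\le\liminf_n\norm{f_n}$.
\end{lemma}

The proof is in Appendix \ref{app:fatou}.

\subsection{Finite sets of tiles}

We identify a set of tiles with its union. A finite set $X_0$ of tiles then becomes a finite setting, with the counting measure and the outer measures inherited from $\mu$ and $\nu$. The next two lemmas are proved in Appendix \ref{app:geometry}.

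\begin{lemma}\label{lem:canopy}
Every finite set of tiles has a $\mu$-covering function that satisfies the canopy condition with $\Phi=K=2$.
\end{lemma}

\begin{lemma}\label{lem:tiles}
Let $f\in L^r(X,\omega)$ be supported in a finite set $X_0$ of tiles, and put $F(H)=\norm{f1_H}_{L^r(X,\omega)}$. The quasi-norms of $f$ in $\single{q}{r}$ and in $\double{p}{q}{r}$ equal the corresponding quasi-norms of $F$ in the finite setting $X_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Let $X_n$ be finite sets of tiles increasing to $X$. For measurable $f\ge0$, put $f_n=\min(f,n)1_{X_n}$ and $F_n(H)=\norm{f_n1_H}_{L^r}$. By monotonicity and Lemmas \ref{lem:fatou} and \ref{lem:tiles}, each quasi-norm of $f$ is the limit of that of $F_n$ on $X_n$. By Lemma \ref{lem:canopy}, Theorems \ref{thm:collapse} and \ref{thm:duality} apply on $X_n$ with constants independent of $n$. This proves \eqref{eq:collapse}.

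Let $p,q,r>1$. Given $g\ge0$, define $g_n$ and $G_n$ in the same way, with $r'$ in place of $r$. Then $\pair{f_n,g_n}\le\sum_HF_n(H)G_n(H)$, and the upper bound in \eqref{eq:duality} follows by letting $n\to\infty$.

For the lower bound, Theorem \ref{thm:duality} provides $G\ge0$ on $X_n$, of quasi-norm $1$ in $\double{p'}{q'}{r'}$, with $\sum_HF_n(H)G(H)\gtrsim\norm{f_n}_{\double{p}{q}{r}}$. By classical duality on each tile, there is $g\ge0$ supported in $X_n$ with
\[
\norm{g1_H}_{L^{r'}}=G(H),\qquad\int_Hf_ng\,d\omega=F_n(H)G(H)\qquad(H\in X_n).
\]
By Lemma \ref{lem:tiles}, $g$ has quasi-norm $1$, and $\pair{f,g}\ge\pair{f_n,g}\gtrsim\norm{f_n}_{\double{p}{q}{r}}$. Let $n\to\infty$. We have proved \eqref{eq:duality} for all measurable $f\colon X\to[0,\infty]$, so \eqref{eq:triangle} follows as before.
\end{proof}

\appendix

\section{Geometry of strips and trees}\label{app:geometry}

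For a set $A$ of tiles, let $\Omega(A)=\bigcup_{H\in A}I_H$. We claim that
\begin{equation}\label{eq:shadow}
\mu(A)=\abs{\Omega(A)}\le\nu(A),\qquad\text{with equality if $A$ lies in a tree.}
\end{equation}
A strip or tree that meets a tile $H$ contains it, so its base contains $I_H$. Hence $\mu(A)$ and $\nu(A)$ are at least $\abs{\Omega(A)}$. Conversely, if $\abs{\Omega(A)}<\infty$, the maximal intervals among the $I_H$ partition $\Omega(A)$, and the strips $D(I_H)$ over them cover $A$. If $A$ lies in a tree, so do the corresponding trees $T(I_H,\widetilde I_H)$, and they cover $A$. This proves \eqref{eq:shadow}. In particular, the outer measure $\mu$ of a strip, or $\nu$ of a tree, is the length of its base.

\begin{proof}[Proof of Lemma \ref{lem:canopy}]
For $A\subseteq X_0$, put
\[
\B(A)=\big\{H\in X_0\colon\abs{I_H\cap\Omega(A)}>\abs{I_H}/2\big\}.
\]
This map is monotone and $A\subseteq\B(A)$. Summing over the maximal intervals $I_H$ with $H\in\B(A)$ gives $\mu(\B(A))\le2\mu(A)$. So $\cC(A)=\{\B(A)\}$ is a $\mu$-covering function with $\Phi=2$, where $\cE$ consists of all subsets of $X_0$.

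Let $\cA$ be $\nu$-Carath\'eodory with $K=2$, let $V=\bigcup\cA$, and let $D\subseteq X_0\setminus\B(V)$. For $H\in D$ we have $\abs{I_H}\le2\abs{I_H\setminus\Omega(V)}$. Let $T$ be a tree. Summing over the maximal intervals $I_H$ with $H\in T\cap D$, and using \eqref{eq:shadow}, we find
\[
\sum_{A\in\cA}\nu(T\cap A)+\nu(T\cap D)
\le2\abs{\Omega(T\cap V)}+2\abs{\Omega(T\cap D)\setminus\Omega(V)}\le2\nu(T),
\]
because the two sets in the middle are disjoint subsets of the base of $T$. Given $U\subseteq X_0$, sum this inequality over a covering of $U\cap(V\cup D)$ by trees, and take the infimum over the coverings. By the subadditivity of $\nu$, the family $\cA\cup\{D\}$ is $\nu$-Carath\'eodory with $K=2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tiles}]
An admissible set can be enlarged to a union of trees, or of strips, with an arbitrarily small increase in outer measure, and then intersected with $X_0$. So only subsets of $X_0$ made of whole tiles matter in \eqref{eq:level}. It remains to show, at each of the two levels, that testing \eqref{eq:size} on trees or strips gives the same value as testing on all sets of tiles $A\subseteq X_0$. The latter value is at least the former, since intersecting with $X_0$ does not increase outer measure.

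At the interior level, suppose that $\int_T\abs{f}^r\,d\omega\le\lambda^r\nu(T)$ for all trees. Covering by trees gives the same bound for every measurable set. This proves the lemma for $Y=\single{q}{r}$.

At the exterior level, suppose that $\norm{f1_D}_Y^q\le\lambda^q\mu(D)$ for all strips. Given $A$, let $D_i$ be the strips over the maximal intervals $I_H$ with $H\in A$. At the interior level, let $B_i$ be $t$-admissible for $f1_{D_i}$, and put $B=\bigcup_iB_i$. The $D_i$ have disjoint bases, so by \eqref{eq:shadow} every tree $T$ satisfies
\[
\int_{(T\cap A)\setminus B}\abs{f}^r\,d\omega\le t^r\sum_i\nu(T\cap D_i)\le t^r\nu(T).
\]
Thus $B$ is $t$-admissible for $f1_A$, and $d_{f1_A}\le\sum_id_{f1_{D_i}}$. Integrating,
\[
\norm{f1_A}_Y^q\le\sum_i\norm{f1_{D_i}}_Y^q\le\lambda^q\sum_i\mu(D_i)=\lambda^q\mu(A).\qedhere
\]
\end{proof}

\section{Approximation by a diagonal argument}\label{app:fatou}

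\begin{proof}[Proof of Lemma \ref{lem:fatou}]
The space $L^r(X,\omega)$ has the stated property by Fatou's lemma. We show that the property passes from an inner quasi-norm $\norm{\cdot}_Y$ to the outer one. The same argument applies first with trees and then with strips, and we call these the generating sets. There are countably many of them, and for each $M$ a given point lies in only finitely many whose base has length at most $M$.

By Fatou's lemma in the variable $\lambda$, it is enough to prove $d_f(\lambda)\le\liminf_nd_{f_n}(\lambda)$ for fixed $\lambda>0$. Passing to a subsequence, we may assume that the numbers $d_{f_n}(\lambda)$ are finite and converge to a finite limit $d$. Choose collections $\cS_n$ of generating sets whose unions $B_n$ are $\lambda$-admissible for $f_n$, and whose bases have total length at most $d_{f_n}(\lambda)+1/n$. Along a diagonal subsequence, each generating set is either eventually in $\cS_n$ or eventually not in $\cS_n$. Let $\cS$ consist of the sets of the first kind, and let $B$ be their union. The bases of the sets in $\cS$ have total length at most $d$.

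The bases occurring in the $\cS_n$ have uniformly bounded length. Hence, by the finiteness noted above, a point outside $B$ is outside $B_n$ for all large $n$. Therefore $f1_{B^c}\le\liminf_nf_n1_{B_n^c}$, and for every generating set $E$,
\[
\norm{f1_{B^c}1_E}_Y\le\liminf_n\norm{f_n1_{B_n^c}1_E}_Y .
\]
So $B$ is $\lambda$-admissible for $f$, and $d_f(\lambda)\le d$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AU}
A.~Amenta and G.~Uraltsev,
\emph{Banach-valued modulation invariant Carleson embeddings and outer-$L^p$ spaces: the Walsh case},
arXiv:1905.08681.

\bibitem{DT}
Y.~Do and C.~Thiele,
\emph{$L^p$ theory for outer measures and two themes of Lennart Carleson united},
Bull. Amer. Math. Soc. (N.S.) \textbf{52} (2015), 249--296.

\bibitem{F1}
M.~Fraccaroli,
\emph{Duality for outer $L^p_\mu(\ell^r)$ spaces and relation to tent spaces},
J. Fourier Anal. Appl. \textbf{27} (2021); arXiv:2001.05903.

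\bibitem{F2}
M.~Fraccaroli,
\emph{Duality for double iterated outer $L^p$ spaces},
Studia Math. \textbf{269} (2023), 305--357; arXiv:2104.09472v1.

\bibitem{F3}
M.~Fraccaroli,
\emph{Duality for outer $L^{p,\infty}$ spaces},
arXiv:2303.01336.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri,
\emph{Classical Banach spaces II: Function spaces},
Springer, Berlin, 1979.

\bibitem{ST}
Y.~Sawano and H.~Tanaka,
\emph{The Fatou property of block spaces},
arXiv:1404.2688.

\bibitem{U}
G.~Uraltsev,
\emph{Variational Carleson embeddings into the upper $3$-space},
arXiv:1610.07657.

\bibitem{UW}
G.~Uraltsev and M.~Warchalski,
\emph{The full range of uniform bounds for the bilinear Hilbert transform},
arXiv:2205.09851.

\end{thebibliography}

\end{document}
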